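\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\no}{\nabla_{\omega}}
\newcommand{\eps}{\varepsilon}

\title[Growth of eigensolutions]{Growth of eigensolutions on Riemannian manifolds: a proof with one energy function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W.~Liu's lower bound for solutions of $-\Delta u+Vu=\lambda u$ on an end of a complete Riemannian manifold. We insert into Kato's energy a parameter that decreases logarithmically in the distance $r$ and vanishes beyond a finite radius. The resulting energy is positive on a first sphere, stays positive by one pointwise inequality, and equals Kato's energy near infinity. The proof keeps Liu's constants and does not need his strong convexity assumption. It also gives the gradient and mixed versions of the theorem.
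\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a complete, connected, noncompact Riemannian manifold $(M,g)$ of dimension $n\geq2$ that has an end with radial coordinates, as in \cite{Ku1,Ku2,LiuI}. That is, there is an open set $U$ with smooth compact boundary whose outward normal exponential map identifies $(0,\infty)\times\partial U$ with $M\setminus\overline U$. On this end $r$ denotes the distance to $\partial U$. We study how fast a solution of
\begin{equation}\label{eigen}
 -\Delta u+Vu=\lambda u
\end{equation}
can decay as $r\to\infty$. The potential $V$ is real and locally bounded, and $\lambda$ is real.

In $\mathbb R^n$, Kato \cite{Ka} proved polynomial lower bounds for such solutions, and deduced that there are no eigenvalues above $(\limsup|x||V(x)|)^2$. Agmon \cite{Ag} and Simon \cite{Si} allowed $V$ to have a long range part with controlled radial derivative. Vakulenko \cite{Va} treated short range potentials by a commutator argument. On manifolds, growth estimates and absence of embedded eigenvalues were studied by Kumura \cite{Ku1,Ku2} and by Ito and Skibsted \cite{IS}, among others. Liu \cite{LiuI} carried Kato's scheme over to manifolds and obtained the theorem that we reprove here.

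Monotonicity of Kato's energy is the easy part of the scheme. The difficulty is to show that the energy is ever positive, since the tangential gradient enters it with a minus sign. In \cite{LiuI} this is done with a second energy, built from $r^mu$ for large $m$. That energy needs its own monotonicity theorem, and its sign is transferred to the first one by a case distinction on the behavior of the spherical norm of $u$. The arguments in \cite{Ku2,IS,LiuII} instead show in stages that a counterexample would decay very fast, and then exclude fast decay by a further estimate.

We use one energy function, with no case distinction and no decay estimates. It is Kato's energy for the solution multiplied by $\exp\int k\,dr$, where
\[
 k(r)=\eps\max\{\log(L/r),0\}.
\]
Since $|rk'|\leq\eps$, this energy is monotone beyond a radius $R$ that does not depend on $L$. Since $k(R)\to\infty$ as $L\to\infty$, it is positive at $R$ when $L$ is large. For $r\geq L$ we have $k=0$, so Kato's own energy is positive there.

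Two ingredients come from earlier work. The derivative formula for an energy with a general weight (Lemma \ref{identity}) is a standard Rellich type identity; compare \cite[Proposition 2.2]{Ku2} and \cite[\S3]{LiuI}. Carleman weights that become constant near infinity are familiar from semiclassical resolvent estimates. The closest model is Datchev \cite{Da}, who combines such a weight with a spherical energy, building on \cite{Bu,CV,RT}. Our contribution is to observe that the weight above, started on a distant sphere, settles the positivity problem at fixed $\lambda$ with no loss in the constants.

To state the results, write $S_r$ for the level sets of $r$, $dx$ for the induced measure, $\nabla dr$ for the Hessian of $r$, and $\hat g=g-dr\otimes dr$. A prime means $\partial/\partial r$. Limits as $r\to\infty$ are uniform on $S_r$, and tensors are compared as quadratic forms. Throughout, $u$ is a real solution of \eqref{eigen} on $M$ that is not identically zero,\footnote{For a complex solution, apply the results to its real or imaginary part.} and
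\[
 M(r)^2=\int_{S_r}u^2\,dx,\qquad N(r)^2=\int_{S_r}(u')^2\,dx .
\]
Fix constants $a_1,a_2,a_4,\delta\geq0$, $a_3>0$ and $a_5\in\mathbb R$. We assume that $V=V_1+V_2$, where $V_2$ is locally Lipschitz in the radial direction, and that
\begin{gather}
 \limsup_{r\to\infty}r|V_1|\leq a_1,\qquad \lim_{r\to\infty}V_2=0,\qquad \limsup_{r\to\infty}r|V_2'|\leq a_2,\label{HV}\\
 \liminf_{r\to\infty}\,[r\nabla dr-a_3\hat g]\geq0,\label{HHess}\\
 \Delta r=a_4+\frac{a_5}{r}+\frac{\bar\delta}{r},\qquad \limsup_{r\to\infty}|\bar\delta|\leq\delta.\label{HLap}
\end{gather}
The functions $V_1$, $V_2$ and $\bar\delta$ need not be radial.

\begin{theorem}[Basic version]\label{basic}
Assume \eqref{HV}--\eqref{HLap}. If $\delta<\mu<2a_3-\delta$ and
\begin{equation}\label{Hlambda}
 \lambda>\frac{a_4^2}{4}+\frac{a_2}{\mu-\delta}+\frac{(2a_1+\delta a_4)^2}{4(\mu^2-\delta^2)},
\end{equation}
then
\begin{equation}\label{growth}
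 \lim_{r\to\infty}r^{\mu}\,[M(r)^2+N(r)^2]=\infty .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LiuI} with two hypotheses omitted. One of them, $\lambda>\frac{a_4^2}{4}+\frac{a_2}{2(a_3-\delta)}$, already follows from \eqref{Hlambda}. The other, $a_3>1+\delta$, is a real restriction: it excludes $\mathbb R^n$, where $a_3=1$. It was removed in \cite[Theorem 1.1]{LiuII} for $a_1=a_2=0$, at the price of multiplying the last term of \eqref{Hlambda} by four.
\end{remark}

\begin{corollary}\label{noeig}
If the hypotheses of Theorem \ref{basic} hold with some $\mu\leq1$, then $\lambda$ is not an eigenvalue of $-\Delta+V$. In particular, if \eqref{HV}--\eqref{HLap} hold with $a_1=a_2=\delta=0$, there is no eigenvalue above $a_4^2/4$.
\end{corollary}

The same argument gives Theorems 1.6 and 1.8 of \cite{LiuI}, which use derivatives of $\Delta r$. Here too the strong convexity assumptions and the second lower bounds on $\lambda$ are not needed. We write $\no$ for the gradient along $S_r$.

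\begin{theorem}[Gradient version]\label{gradient}
Assume \eqref{HV}--\eqref{HLap}, $\limsup|\bar\delta'|\leq\delta_1$ and $\limsup|\no\bar\delta|\leq\delta_2$. Then \eqref{growth} holds if $0<\mu<2a_3$ and
\begin{equation}\label{Hgrad}
 \lambda>\frac{a_4^2}{4}+\frac1\mu\Big[a_2+\frac{a_4\delta_1}{2}+\frac{(2a_1+\delta_1)^2}{4\mu}+\frac{\delta_2^2}{8a_3-4\mu}\Big].
\end{equation}
\end{theorem}

\begin{theorem}[Mixed version]\label{mixed}
Assume \eqref{HV}--\eqref{HLap} and $\limsup|\bar\delta'|\leq\delta_1$. Then \eqref{growth} holds if $\delta<\mu<2a_3-\delta$ and
\[
 \lambda>\frac{a_4^2}{4}+\frac{2a_2+a_4\delta_1}{2(\mu-\delta)}+\frac{a_1^2}{\mu^2-\delta^2}.
\]
\end{theorem}

In \S2 we recall the formulas for radial derivatives. In \S3 we define the energy and prove that it is positive. Theorem \ref{basic} and Corollary \ref{noeig} follow in \S4, and the two variants in \S5. The only outside results used are interior elliptic regularity and, as in \cite{LiuI}, unique continuation.

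\section{Preliminaries and derivative formulas}

In the coordinates $(r,\omega)\in(0,\infty)\times\partial U$ we have $g=dr^2+g_r$ and $g_r'=2\nabla dr$ on $S_r$. Differentiating the volume element and the inverse of $g_r$ gives
\begin{gather}
 \frac{d}{dr}\int_{S_r}f\,dx=\int_{S_r}(f'+f\Delta r)\,dx,\label{D1}\\
 (|\no u|^2)'=2\langle\no u,\no(u')\rangle-2\nabla dr(\no u,\no u).\label{D2}
\end{gather}
With $\Delta_\omega$ the Laplacian of $S_r$, equation \eqref{eigen} reads
\begin{equation}\label{polar}
 u''=-(\Delta r)u'-\Delta_\omega u+(V-\lambda)u .
\end{equation}

By elliptic regularity, $u\in H^2_{\rm loc}\cap C^1$. Hence the energy defined below is locally absolutely continuous for large $r$, and formulas involving its derivative hold for almost every $r$.

The unique continuation theorem \cite{Ar}, \cite[\S17.2]{Ho} says that an $H^2_{\rm loc}$ solution of \eqref{eigen} on a connected manifold, with $V$ locally bounded, is identically zero if it vanishes on a nonempty open set. Therefore
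\begin{equation}\label{UC}
 M(R)>0\quad\text{for some arbitrarily large values of }R.
\end{equation}

\section{Construction of the energy function}

Let $\beta$ be a smooth function on the end. For Theorem \ref{basic} it will be $\frac12(a_4+a_5/r)$. Put
\[
 h=r(\Delta r-2\beta),\qquad q=\lambda-V_2-\beta^2,\qquad W=rV_1+r\beta'+h\beta .
\]
Given a locally Lipschitz function $k$ of $r$ alone, define
\[
 z=u'+(\beta+k)u,\qquad F(r)=\int_{S_r}\big[z^2+(q+k^2)u^2-|\no u|^2\big]dx .
\]
Kato's energy is the case $k=0$. Its derivative is governed by the following quadratic form in $X,Y\in\mathbb R$ and $\xi\in TS_r$, where $s>0$ is a parameter:
\begin{align*}
 Q(X,Y,\xi)={}&(s-h)X^2+2WXY+[(s+h)q+rq']Y^2\\
 &+[2r\nabla dr-(s+h)\hat g](\xi,\xi)+2rY\langle\no\beta,\xi\rangle .
\end{align*}
The coefficients of $Q$ do not involve $k$. Its last term vanishes when $\beta$ is radial.

\begin{lemma}\label{identity}
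We have
\begin{equation}\label{main}
 rF'+(s+2rk)F=\int_{S_r}\big[Q(z,u,\no u)+P\big]dx,
\end{equation}
where
\[
 P=4rkz^2+2(hk+rk')uz+[(s+h)k^2+2rkk']u^2 .
\]
\end{lemma}

\begin{proof}
By the definition of $z$, equation \eqref{polar} and $\Delta r=2\beta+h/r$,
\begin{align*}
 u'&=z-(\beta+k)u,\\
 z'&=\Big(k-\beta-\frac hr\Big)u'-\Delta_\omega u+(V-\lambda+\beta'+k')u\\
 &=\Big(k-\beta-\frac hr\Big)z-\Delta_\omega u-(q+k^2)u+\frac{W+hk+rk'}{r}\,u .
\end{align*}
Differentiate $F$ using \eqref{D1} and \eqref{D2}, and substitute these expressions. The two terms $\pm2(q+k^2)uz$ cancel. The sum $-2z\Delta_\omega u-2\langle\no u,\no z\rangle$ integrates to zero on the closed manifold $S_r$. What remains is
\begin{align*}
 rF'=\int_{S_r}\Big\{&(2rk-h)\big[z^2-(q+k^2)u^2+|\no u|^2\big]\\
 &+2(W+hk+rk')uz+r(q'+2kk')u^2\\
 &+2r\nabla dr(\no u,\no u)+2ru\langle\no\beta,\no u\rangle\Big\}dx .
\end{align*}
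Adding $(s+2rk)F$ gives \eqref{main}.
\end{proof}

The next theorem says that uniform positivity of $Q$, which makes Kato's energy monotone, also makes it positive.

\begin{theorem}\label{key}
Suppose that $\beta$, $h$ and $q$ are bounded near infinity. Suppose also that there is $\eps>0$ such that, for all large $r$ and all $X,Y,\xi$,
\begin{equation}\label{coercive}
 Q(X,Y,\xi)\geq3\eps(X^2+Y^2),\qquad s+h\geq3\eps .
\end{equation}
Then $\liminf_{r\to\infty}r^s[M(r)^2+N(r)^2]>0$.
\end{theorem}

\begin{proof}
By \eqref{UC}, we can fix $R$ with $M(R)>0$ such that \eqref{coercive} and $h^2\leq4\eps r$ hold for $r\geq R$. For $L>R$ take
\[
 k(r)=\eps\max\{\log(L/r),0\},\qquad\text{so that}\quad k\geq0,\quad|rk'|\leq\eps .
\]
The number $F(R)$ is a quadratic polynomial in $k(R)=\eps\log(L/R)$. Its coefficients do not depend on $L$, and the leading one is $2M(R)^2>0$. Fix $L$ so large that $F(R)>0$.

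For $r\geq R$, completing the square gives
\[
 4rkz^2+2hkuz\geq-\frac{kh^2}{4r}u^2\geq-\eps ku^2 .
\]
Also $2rk'uz\geq-\eps(z^2+u^2)$ and $(s+h)k^2+2rkk'\geq3\eps k^2-2\eps k$. Since $k^2-k\geq-\frac14$, it follows that
\[
 P\geq-\eps(z^2+u^2)+3\eps(k^2-k)u^2\geq-2\eps(z^2+u^2).
\]
So the right side of \eqref{main} is nonnegative, which means that
\[
 r^s\exp\Big(2\int_R^rk(t)\,dt\Big)F(r)
\]
is nondecreasing on $[R,\infty)$. It is positive at $R$, and $k=0$ on $[L,\infty)$. Thus for all large $r$,
\[
 0<L^sF(L)\leq r^sF(r)\leq r^s\int_{S_r}\big[(u'+\beta u)^2+qu^2\big]dx\leq Cr^s[M(r)^2+N(r)^2],
\]
with $C$ independent of $r$.
\end{proof}

\section{Proof of Theorem \ref{basic} and Corollary \ref{noeig}}

It remains to check \eqref{coercive}. This is the discriminant computation that produces the threshold \eqref{Hlambda} in \cite{LiuI}. From now on $E=\lambda-a_4^2/4$.

\begin{proof}[\textbf{Proof of Theorem \ref{basic}}]
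Take $2\beta=a_4+a_5/r$, so that $h=\bar\delta$ and $\no\beta=0$. With $b=a_1+\delta a_4/2$, assumptions \eqref{HV} and \eqref{HLap} give
\begin{equation}\label{coeff}
 q=E+o(1),\qquad rq'\geq-a_2-o(1),\qquad|W|\leq b+o(1).
\end{equation}
The hypotheses on $\mu$ and $\lambda$ are strict inequalities, so we can choose $s<\mu$ and $\delta_0>\delta$ with
\[
 \delta_0<s<2a_3-\delta_0,\qquad E>\frac{a_2}{s-\delta_0}+\frac{b^2}{s^2-\delta_0^2}.
\]
For $|t|\leq\delta_0$ consider the form
\[
 B_t(X,Y)=(s-t)X^2-2bXY+[(s+t)E-a_2]Y^2 .
\]
It is positive definite, because $s-t>0$ and its determinant is
\[
 (s^2-t^2)\Big(E-\frac{a_2}{s+t}\Big)-b^2\geq(s^2-\delta_0^2)\Big(E-\frac{a_2}{s-\delta_0}\Big)-b^2>0 .
\]
By compactness there is $\eps>0$ with $3\eps\leq s-\delta_0$ and $B_t(X,Y)\geq4\eps(X^2+Y^2)$ for all $|t|\leq\delta_0$.

For large $r$ we have $|h|\leq\delta_0$. Hence $s+h\geq3\eps$, and $2r\nabla dr\geq(s+h)\hat g$ by \eqref{HHess}. By \eqref{coeff},
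\[
 Q(X,Y,\xi)\geq B_h(|X|,|Y|)-o(1)(X^2+Y^2)\geq3\eps(X^2+Y^2)
\]
for large $r$. Theorem \ref{key} applies, and \eqref{growth} follows because $s<\mu$.
\end{proof}

\begin{remark}
The weight $r^m$ used in \cite{LiuI} corresponds to $k=m/r$. For that choice the coefficient of $u^2$ in $P$ is $(s+h-2)k^2$. This leads to the requirement $2+\delta<s<2a_3-\delta$, which is the source of the hypothesis $a_3>1+\delta$. Moreover $m/r$ never vanishes, so a separate argument is needed to return to $k=0$.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{noeig}}]
Suppose $u\in L^2(M)$. Testing \eqref{eigen} against $\chi^2u$, where $\chi=\chi(r)$ has compact support, gives
\[
 \int\chi^2|\nabla u|^2\leq\int\big(4|\nabla\chi|^2+2|\lambda-V|\chi^2\big)u^2 .
\]
As $V$ is bounded for large $r$, it follows that $\nabla u$ is square integrable there. So $M(r)^2+N(r)^2$ is integrable at infinity, which contradicts \eqref{growth} when $\mu\leq1$. For the last assertion take $\mu=\min\{1,a_3\}$.
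\end{proof}

\section{Proof of Theorems \ref{gradient} and \ref{mixed}}

\begin{proof}[\textbf{Proof of Theorem \ref{gradient}}]
Take $2\beta=\Delta r$. Then $h=0$, $2\beta\to a_4$, $2r\beta'=\bar\delta'+o(1)$ and $2r\no\beta=\no\bar\delta$. Up to an error $o(1)(X^2+Y^2+|\xi|^2)$, the form $Q$ is therefore at least
\[
 sX^2-(2a_1+\delta_1)|X||Y|+\Big(sE-a_2-\frac{a_4\delta_1}{2}\Big)Y^2-\delta_2|Y||\xi|+(2a_3-s)|\xi|^2 .
\]
Complete the squares in $|X|$ and $|\xi|$. For $0<s<2a_3$, this form in $(|X|,|Y|,|\xi|)$ is positive definite provided that
\[
 sE-a_2-\frac{a_4\delta_1}{2}>\frac{(2a_1+\delta_1)^2}{4s}+\frac{\delta_2^2}{8a_3-4s}.
\]
By \eqref{Hgrad}, this holds for some $s\in(0,\mu)$. Then \eqref{coercive} holds for small $\eps$, and Theorem \ref{key} gives \eqref{growth}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mixed}}]
Take $2\beta=a_4+a_5/r$, and define $q$ and $W$ from the splitting
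\[
 V=\Big(V_1-\frac{a_4\bar\delta}{2r}\Big)+\Big(V_2+\frac{a_4\bar\delta}{2r}\Big).
\]
Then $W=rV_1+o(1)$ and $rq'=-rV_2'-a_4\bar\delta'/2+o(1)$. So \eqref{coeff} holds with $b=a_1$ and with $a_2+a_4\delta_1/2$ in place of $a_2$. With these two constants, the rest of the proof of Theorem \ref{basic} applies unchanged.
\end{proof}

\end{document}
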